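\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\allowdisplaybreaks

\title[The Fekete property and Kingman's theorem]{A characterization of the Fekete property and Kingman's theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Banach spaces in which the inequalities $\|v_{n+m}\|\leq\|v_n+v_m\|$ force $v_n/n$ to converge, a problem left open by Kulikov and Shao. They are exactly the spaces whose norm satisfies infinitesimal versions of local uniform rotundity and of $2$-rotundity. Under a related condition, which holds in every uniformly convex space, we prove the corresponding vector-valued version of Kingman's subadditive ergodic theorem. For uniformly G\^ateaux differentiable norms, both statements are equivalent to Fr\'echet differentiability of the dual norm. In general, the ergodic statement is strictly stronger. We also extend the renorming theorem for restricted forms of Fekete's lemma to Hilbert generated spaces, and we show that its defect condition is not sufficient in uniformly convex spaces.
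\end{abstract}

\maketitle

\section{Introduction and main results}

By Fekete's lemma \cite{fekete}, $a_n/n$ converges to its infimum whenever $(a_n)_{n\in\N}$ is a subadditive real sequence. Kulikov and Shao \cite{KS} discovered a version for vectors: in a uniformly convex Banach space, the inequalities
\begin{equation}\label{eq:fekete}
\|v_{n+m}\|\leq\|v_n+v_m\|,\quad n,m\in\N,
\end{equation}
imply that $v_n/n$ converges in norm. They showed that the validity of this statement lies strictly between strict convexity and uniform convexity. They also gave a convergence criterion for an individual sequence, but left open the problem of finding a necessary and sufficient condition on the space \cite[Sections 1 and 5]{KS}.

Blakaj, Grepstad, Kolountzakis and Liehr \cite{BGKL} solved the isomorphic form of this problem for separable spaces. Starting from the $2$-rotund norms of Odell and Schlumprecht \cite{OS}, they proved that a suitable equivalent norm exists precisely when the space is reflexive. Their result also covers the case where \eqref{eq:fekete} is required only for certain pairs $(n,m)$.

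In this paper we solve the problem for the given norm of an arbitrary Banach space. The method extends to stationary processes, where it yields a vector-valued form of Kingman's theorem \cite{kingman}.

\subsection{The Fekete and Kingman properties}

All Banach spaces are real; a complex space may be regarded as a real one. We write $S_X$ for the unit sphere of $X$, and convergence refers to the norm topology unless stated otherwise. A sequence satisfying \eqref{eq:fekete} is \emph{admissible}. The norm has the \emph{Fekete property} if $v_n/n$ converges for every admissible sequence.

Let $T$ be a measure preserving transformation of a probability space $(\Omega,\PP)$. An \emph{admissible cocycle} is a sequence of strongly measurable maps $v_n:\Omega\to X$ such that $\|v_1\|$ is integrable and, almost everywhere,
\begin{equation}\label{eq:cocycle}
\|v_{n+m}\|\leq\|v_n+v_m\circ T^n\|,\quad n,m\in\N.
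\end{equation}
The norm has the \emph{Kingman property} if $v_n/n$ converges almost everywhere for every admissible cocycle over every such system. The case where $\Omega$ is a point shows that this implies the Fekete property.

Examples of admissible cocycles are Birkhoff sums of Bochner integrable functions and nonnegative integrable subadditive cocycles. Another example, for the Euclidean norm, is the decreasingly ordered vector of logarithms of the singular values of a product of stationary, log-integrable invertible matrices. There, \eqref{eq:cocycle} follows from Horn's majorization inequalities.

\subsection{Tangential rotundity}

Recall that a norm is \emph{locally uniformly rotund} (LUR) if $x,y_n\in S_X$ and $\|x+y_n\|\to2$ imply $y_n\to x$. It is \emph{$2$-rotund} if every sequence $(x_n)\subseteq S_X$ with $\lim_{n,m\to\infty}\|x_n+x_m\|=2$ converges. Both notions look at midpoints of chords. In \eqref{eq:fekete} with $n$ fixed and $m$ large, what matters instead is the slope of the norm at one end of a chord.

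For a sequence $\bx=(x_m)\subseteq S_X$ and $y\in S_X$, we therefore define
\begin{equation}\label{eq:p}
p_{\bx}(y)=\inf_{t>0}\,\liminf_{m\to\infty}\frac{\|x_m+ty\|-1}{t}\in[-1,1].
\end{equation}
We say that $\bx$ \emph{supports} a sequence $\by=(y_n)\subseteq S_X$ if $p_{\bx}(y_n)\to1$. When $\bx$ is constant and equal to $x$, we write $p_x$ for $p_{\bx}$ and say that $x$ supports $\by$. In this case $p_x(y)$ is the one-sided derivative of the norm at $x$ in the direction $y$. We consider three conditions.
\begin{enumerate}
\item[(T1)] If $x\in S_X$ supports $(y_n)$, then $y_n\to x$.
\item[(T2)] Every sequence in $S_X$ that supports itself converges.
\item[(T3)] Any two sequences in $S_X$ that support each other converge to a common limit.
\end{enumerate}
If the infimum in \eqref{eq:p} is replaced by the value at $t=1$, then (T1) becomes local uniform rotundity and (T2) becomes $2$-rotundity, formulated with an iterated limit. Condition (T3) implies the other two and holds in uniformly convex spaces (Lemma \ref{lem:T3}).

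\subsection{Restricted inequalities}

We recall the setting of \cite{BGKL}. Let $\A\subseteq\Delta=\{(n,m)\in\N^2:n\leq m\}$. A norm has the \emph{$\A$-Fekete property} if $v_n/n$ converges whenever \eqref{eq:fekete} holds for all $(n,m)\in\A$. For a real sequence $b$, put $D_b(n,m)=b_n+b_m-b_{n+m}$. If $0\leq b_n\leq n$ and $D_b\geq0$ on $\A$, view each $(n,m)\in\A$ as an undirected edge of length $w_b(n,m)=(D_b(n,m)/n)^{1/2}$, and let $d_b$ be the resulting path distance on $\N$. The set $\A$ satisfies the \emph{defect condition} if $d_b(r,s)\to0$ as $r,s\to\infty$ for every such $b$. By \cite[Theorem 1.2]{BGKL}, this holds exactly when all Hilbert spaces have the $\A$-Fekete property.

\subsection{Main results}

Our first theorem solves the problem of Kulikov and Shao.

\begin{theorem}\label{thm:main}
The norm of a Banach space has the Fekete property if and only if it satisfies \textup{(T1)} and \textup{(T2)}.
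\end{theorem}

It places the Fekete property between classical geometric conditions.

\begin{corollary}\label{cor:classical}
Every norm that is both LUR and $2$-rotund has the Fekete property. If a norm has the Fekete property, then its dual norm is Fr\'echet differentiable.
\end{corollary}

Differentiability of a norm is always meant away from the origin. Next, we have the ergodic theorem.

\begin{theorem}\label{thm:kingman}
Let $X$ be a Banach space satisfying \textup{(T3)}, for instance a uniformly convex space. For every admissible cocycle, $v_n/n$ converges almost everywhere and in $L^1(\Omega;X)$ to a $T$-invariant function.
\end{theorem}

An earlier vector-valued subadditive ergodic theorem is due to Ghoussoub and Steele \cite{GS}. It concerns processes that are subadditive for the order of a Banach lattice, whereas \eqref{eq:cocycle} compares norms only. Our proof adapts the method of good times of Karlsson and Margulis \cite{KM} and of Gou\"ezel and Karlsson \cite{GK}.

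A norm is \emph{uniformly G\^ateaux differentiable} if, for each $y\in X$, the limit of $(\|x+ty\|-1)/t$ as $t\to0$ exists uniformly in $x\in S_X$. For such norms the picture is especially simple.

\begin{theorem}\label{thm:smooth}
For a uniformly G\^ateaux differentiable norm on a Banach space, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item The norm has the Fekete property.
\item The norm has the Kingman property.
\item The dual norm is Fr\'echet differentiable.
\end{enumerate}
\end{theorem}

Condition (iii) is the one that Kohlberg and Neyman \cite{KN} found to characterize the convergence of $U^nx/n$ for nonexpansive maps $U$.

A Banach space $X$ is \emph{Hilbert generated} if some bounded operator from a Hilbert space into $X$ has dense range. This includes all separable spaces and their $\ell_2$-sums over arbitrary index sets. The following result strengthens the existence part of \cite[Theorem 1.3]{BGKL}, and its proof does not use the Odell--Schlumprecht theorem.

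\begin{theorem}\label{thm:renorm}
Let $X$ be reflexive and Hilbert generated. Every equivalent norm on $X$ is a limit, uniformly on bounded sets, of equivalent norms that have the Kingman property and the $\A$-Fekete property for every $\A$ satisfying the defect condition. In particular, a separable Banach space has an equivalent norm with the Kingman property if and only if it is reflexive.
\end{theorem}

Our last theorem shows that several natural simplifications of these results are false.

\begin{theorem}\label{thm:examples}
The space $\ell_2$ admits equivalent norms of each of the following kinds:
\begin{enumerate}[\rm (i)]
\item an LUR norm, and a $2$-rotund norm, without the Fekete property;
\item norms with the Kingman property, one not $2$-rotund and one not LUR;
\item a norm with the Fekete property but without the Kingman property.
\end{enumerate}
Moreover,
\begin{enumerate}[\rm (i)]
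\setcounter{enumi}{3}
\item there are a set $\A$ satisfying the defect condition and a uniformly convex norm on $\R^2$ without the $\A$-Fekete property.
\end{enumerate}
\end{theorem}

By (i), neither condition in Theorem \ref{thm:main} can be omitted. By (ii), neither can be replaced by its classical counterpart. Part (iv) settles a point left aside in \cite{BGKL}: for a fixed norm, the Fekete property and the defect condition do not imply the restricted property. For norms that are not uniformly G\^ateaux differentiable, we prove only that (T3) is sufficient for the Kingman property, not that it is necessary.

\section{Sufficiency of the tangential conditions}

In this section, we record the basic properties of $p_{\bx}$ and prove one half of Theorem \ref{thm:main}. A functional $f\in S_{X^*}$ is said to \emph{norm} $z\in X$ if $f(z)=\|z\|$.

\subsection{Supporting sequences}

\begin{lemma}\label{lem:basic}
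Let $\bx=(x_m)\subseteq S_X$ and $y\in S_X$.
\begin{enumerate}[\rm (i)]
\item For every $t>0$ we have $\liminf_m\|x_m+ty\|\geq1+tp_{\bx}(y)$.
\item If $\bx$ supports $\by$, then every subsequence of $\bx$ supports every subsequence of $\by$. If in addition $x_m\to x$, then $x$ supports $\by$.
\item If $x_m=z_m/\|z_m\|$ with $\|z_m\|\to\infty$, and $y=v/\|v\|$, then
$$
p_{\bx}(y)\geq\liminf_{m\to\infty}\frac{\|z_m+v\|-\|z_m\|}{\|v\|}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definition. The quotient on the right in (iii) equals $(\|x_m+t_my\|-1)/t_m$ with $t_m=\|v\|/\|z_m\|\to0$. Since the quotient in \eqref{eq:p} is nondecreasing in $t$ by convexity, (iii) follows.
\end{proof}

\begin{lemma}\label{lem:T3}
Every uniformly convex norm satisfies \textup{(T3)}, and \textup{(T3)} implies \textup{(T1)} and \textup{(T2)}.
\end{lemma}

\begin{proof}
If $\bx$ supports $\by$, then $\lim_n\liminf_m\|x_m+y_n\|=2$. For a uniformly convex norm this gives $\lim_n\limsup_m\|x_m-y_n\|=0$, so the two sequences are Cauchy and have the same limit.

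Clearly, (T3) implies (T2). Suppose that $x$ supports $\by$, and let $f_n$ norm $x+y_n$. Since $\|x+y_n\|\to2$, both $f_n(x)$ and $f_n(y_n)$ tend to $1$. Hence $\|y_n+tx\|\to1+t$ for every $t>0$, that is, $p_{\by}(x)=1$. Thus $\by$ and the constant sequence $x$ support each other, and (T3) gives $y_n\to x$.
\end{proof}

\subsection{Convergence of admissible sequences}

\begin{proposition}\label{prop:suff}
A norm satisfying \textup{(T1)} and \textup{(T2)} has the Fekete property.
\end{proposition}

\begin{proof}
Let $(v_n)$ be admissible. The sequence $a_n=\|v_n\|$ is subadditive, so $a_n/n\to\alpha=\inf_na_n/n$. We may assume that $\alpha>0$, and we put $u_n=v_n/a_n$.

For $k\in\N$, the quantity $a_m-(\alpha-1/k)m$ tends to infinity with $m$. Let $m_k$ minimize it over $m\geq k$. Then
$$
\|v_{m_k}+v_n\|-\|v_{m_k}\|\geq a_{m_k+n}-a_{m_k}\geq(\alpha-1/k)\,n,\quad n\in\N.
$$
Pass to a subsequence along which $m_k$ increases, and let $\bx=(u_{m_k})$. Lemma \ref{lem:basic}(iii) gives $p_{\bx}(u_n)\geq\alpha n/a_n\to1$. Thus $\bx$ supports $(u_n)$, and hence it supports itself. By (T2), it converges to some $x\in S_X$. Then $x$ supports $(u_n)$, so $u_n\to x$ by (T1). Consequently, $v_n/n\to\alpha x$.
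\end{proof}

\section{Necessity of the tangential conditions}

We now turn a failure of (T1) or (T2) into an admissible sequence for which $v_n/n$ diverges.

\subsection{Sequences that support themselves}

The following construction refines the one used for nonreflexive spaces in \cite[Lemma 4.1]{BGKL}.

\begin{lemma}\label{lem:select}
If \textup{(T2)} fails, then there are $\varepsilon>0$ and $(u_n)\subseteq S_X$ such that $\|u_{n+1}-u_n\|\geq\varepsilon$ for all $n$ and
\begin{equation}\label{eq:select}
\|(n+1)u_n+(m+1)u_m\|\geq n+m+1,\quad n,m\in\N.
\end{equation}
In particular, the norm does not have the Fekete property and is not $2$-rotund.
\end{lemma}

\begin{proof}
Let $\bx$ be a divergent sequence that supports itself. Since it is not Cauchy, there is $\varepsilon>0$ such that, for every $z\in X$, infinitely many of its terms have distance at least $\varepsilon$ from $z$. We choose $u_1,u_2,\dots$ among these terms so that $\|u_m-u_{m-1}\|\geq\varepsilon$ for $m\geq2$ and
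$$
p_{\bx}(u_m)>\frac{m}{m+1},\qquad
\Big\|u_m+\frac{n+1}{m+1}\,u_n\Big\|>1+\frac{n}{m+1}\quad(n<m).
$$
This is possible, because once $u_1,\dots,u_{m-1}$ have been chosen, all sufficiently late terms of $\bx$ satisfy the displayed conditions by Lemma \ref{lem:basic}(i). We obtain \eqref{eq:select} for $n\neq m$, and for $n=m$ it is trivial.

By \eqref{eq:select}, the sequence $v_n=(n+1)u_n$ is admissible, and $v_n/n$ diverges. If $f$ norms $v_n+v_m$, then \eqref{eq:select} also gives $f(u_n)\geq1-1/(n+1)$ and $f(u_m)\geq1-1/(m+1)$. Hence $\|u_n+u_m\|\to2$ as $n,m\to\infty$, and the norm is not $2$-rotund.
\end{proof}

\subsection{A subadditive sequence with large defects}

If (T1) fails, the resulting vectors need not be related to one another. We deal with this by a choice of norms for which certain inequalities in \eqref{eq:fekete} hold automatically. From now on, let $q(n)=4^{n+2}$.

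\begin{lemma}\label{lem:saw}
There is a sequence $(a_n)$ with $n\leq a_n\leq3n$ and $a_n/n\to1$ such that $D_a(n,m)\geq1$ for all $n,m\in\N$, and such that in every normed space
\begin{equation}\label{eq:free}
\|a_nu+a_mu'\|\geq a_{n+m}\quad\text{whenever }\|u\|=\|u'\|=1\text{ and }q(n)\mid m.
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ let $\phi(s)=s+1-\lceil s\rceil$, so that $0<\phi(s)\leq\min\{1,s\}$. The number
$$
\phi(s)+\phi(t)-\phi(s+t)=1+\lceil s+t\rceil-\lceil s\rceil-\lceil t\rceil
$$
is nonnegative, and it equals $1$ if $t$ is an integer. Define
$$
a_n=n+1+\sum_{k=1}^\infty2^k\phi(4^{-k}n).
$$
The $k$-th term of the series is at most $\min\{2^k,2^{-k}n\}$, so the sum is at most $n$ and is $o(n)$. Moreover, $D_a\geq1$. If $q(n)\mid m$, the term with $k=n+2$ gives $D_a(n,m)\geq2^{n+2}\geq6n\geq2a_n$. Hence $a_{n+m}\leq a_m-a_n$, and \eqref{eq:free} follows from the triangle inequality.
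\end{proof}

\begin{proposition}\label{prop:T1}
A norm with the Fekete property satisfies \textup{(T1)}.
\end{proposition}

\begin{proof}
Let $(a_n)$ be as in Lemma \ref{lem:saw}, and put $n_1=1$ and $n_{j+1}=q(n_j)$. If (T1) fails, there are $\varepsilon>0$ and $x,y_j\in S_X$ with
$$
\|y_j-x\|\geq\varepsilon,\qquad p_x(y_j)\geq1-1/a_{n_j},\quad j\in\N.
$$
Set $u_{n_j}=y_j$, set $u_n=x$ for all other $n$, and let $v_n=a_nu_n$. Then $v_n/n$ diverges, and it remains to verify \eqref{eq:fekete}. If $u_n=u_m$, it follows from $D_a\geq0$. If $n=n_i$ and $m=n_j$ with $i<j$, then $q(n)\mid m$ and \eqref{eq:free} applies. Finally, if $n=n_j$ and $u_m=x$, then
$$
\|v_m+v_n\|\geq a_m+a_np_x(y_j)\geq a_m+a_n-1\geq a_{n+m}.
$$
Up to symmetry, these are all the cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{prop:suff}, Lemma \ref{lem:select} and Proposition \ref{prop:T1}.
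\end{proof}

We shall use \v Smulyan's criterion \cite[Theorem I.1.4]{DGZ}: the dual norm is Fr\'echet differentiable if and only if
\begin{equation}\label{eq:smulyan}
f\in S_{X^*},\ (x_n)\subseteq S_X,\ f(x_n)\to1\quad\Longrightarrow\quad(x_n)\text{ converges}.
\end{equation}
Condition \eqref{eq:smulyan} implies strict convexity and, by James's theorem, reflexivity. It is satisfied by every $2$-rotund norm and by every LUR norm on a reflexive space.

\begin{proof}[Proof of Corollary \ref{cor:classical}]
An LUR norm satisfies (T1) by Lemma \ref{lem:basic}(i), and a $2$-rotund norm satisfies (T2) by Lemma \ref{lem:select}. For the second assertion, let $f$ and $\bx=(x_n)$ be as in \eqref{eq:smulyan}. Since $\|x_m+ty\|\geq f(x_m)+tf(y)$, we have $p_{\bx}\geq f$ on $S_X$. Thus $\bx$ supports itself, and it converges by (T2).
\end{proof}

\section{A vector-valued subadditive ergodic theorem}

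The goal of this section is to prove Theorem \ref{thm:kingman}. The main task is to find a substitute for the minimizers $m_k$ in the proof of Proposition \ref{prop:suff}.

\subsection{Good times}

Let $T$ be invertible. Let $a_n:\Omega\to[0,\infty)$ be measurable functions with $a_1$ integrable and $a_{n+m}\leq a_n+a_m\circ T^n$. By Kingman's theorem \cite{kingman}, $a_n/n$ converges almost everywhere and in $L^1$ to an invariant function $\alpha$. For integers $s<t$ we write $a(s,t)=a_{t-s}\circ T^s$, and we put $a(s,s)=0$.

Gou\"ezel and Karlsson \cite[Theorem 1.1]{GK} control what happens when an initial piece is removed from a long interval. We need to control what happens when a piece is attached to it. The covering argument below is modelled on their proof.

\begin{lemma}\label{lem:good}
For almost every $\omega$ there are integers $1\leq m_1<m_2<\cdots$ such that, at $\omega$,
\begin{equation}\label{eq:good}
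\liminf_{n\to\infty}\frac1n\,\liminf_{k\to\infty}\big(a(-m_k,n)-a(-m_k,0)\big)\geq\alpha.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. An additive majorant.} Given $\theta>0$, choose $\ell\in\N$ and $K>0$ such that $g=|a_\ell/\ell-\alpha|+(a_1-K)^+$ has integral at most $\theta$. For each residue $i$ modulo $\ell$, split $[s,t)$ into intervals $[j,j+\ell)$ with $j\equiv i$ and at most $2\ell$ intervals of length one. Subadditivity and nonnegativity give
$$
a(s,t)\leq\sum_{s\leq j<t,\ j\equiv i}a_\ell\circ T^j+2\ell K+\sum_{s\leq j<t}(a_1-K)^+\circ T^j.
$$
Averaging over $i$ and putting $C=2\ell K$, we obtain
\begin{equation}\label{eq:majorant}
a(s,t)\leq\alpha(t-s)+C+\sum_{s\leq j<t}g\circ T^j,\quad s\leq t.
\end{equation}

\smallskip
\textbf{Step 2. The density of bad times.} Let $\eta>0$ and fix an integer $L\geq2C/\eta$. Call $m\in\N$ \emph{bad} at $\omega$ if
$$
a(0,m+n)-a(0,m)<(\alpha-\eta)n\quad\text{for some }n\geq L.
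$$
We claim that, almost everywhere, the bad times have upper density at most $2g^*/\eta$, where $g^*$ is the limit of the Birkhoff averages of $g$.

We may assume that there are infinitely many bad times. Put $t_0=0$. Let $s_i$ be the first bad time with $s_i\geq t_{i-1}$, let $n_i\geq L$ be a corresponding value of $n$, and put $t_i=s_i+n_i$. Write $N_k=n_1+\dots+n_k$, so that $kC\leq\eta N_k/2$. We bound $a(0,t_i)-a(0,s_i)$ by $(\alpha-\eta)n_i$, and we bound $a(0,s_i)-a(0,t_{i-1})\leq a(t_{i-1},s_i)$ by \eqref{eq:majorant}. Summing over $i\leq k$ yields
$$
a(0,t_k)\leq\alpha t_k+\sum_{0\leq j<t_k}g\circ T^j-\frac{\eta N_k}{2}.
$$
Since $a(0,t_k)/t_k\to\alpha$, it follows that $\limsup_kN_k/t_k\leq2g^*/\eta$. All bad times belong to $U=\bigcup_i[s_i,t_i)$. As $M$ runs from $t_{k-1}$ to $t_k$, the proportion of $[0,M)$ covered by $U$ first decreases and then increases. It is therefore at most $\max\{N_{k-1}/t_{k-1},N_k/t_k\}$ for $k\geq2$, which proves the claim.

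Let $E_m$ be the set on which $a(-m,n)-a(-m,0)<(\alpha-\eta)n$ for some $n\geq L$. Then $\omega\in E_m$ exactly when $m$ is bad at $T^{-m}\omega$. By the invariance of $\PP$ and the reverse Fatou lemma,
\begin{equation}\label{eq:density}
\limsup_{M\to\infty}\frac1M\sum_{m=1}^M\PP(E_m)\leq\frac{2\theta}{\eta}.
\end{equation}

\smallskip
\textbf{Step 3. Choice of the times.} Fix $\delta>0$. For $j\in\N$, apply Steps 1 and 2 with $\eta=1/j$ and $\theta=2^{-j-1}\delta/j$, and denote the resulting objects by $L_j$ and $E_{j,m}$. By \eqref{eq:density}, we can choose $m_1<m_2<\cdots$ such that each set $F_k=\bigcup_{j\leq k}E_{j,m_k}$ has measure less than $\delta$. With probability at least $1-\delta$, a point lies outside $F_k$ for infinitely many $k$. Along these $k$, the inner limit in \eqref{eq:good} is at least $(\alpha-1/j)n$ for every $j$ and every $n\geq L_j$. This gives \eqref{eq:good} on a set of measure at least $1-\delta$, and $\delta$ is arbitrary.
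\end{proof}

\subsection{Proof of Theorem \ref{thm:kingman}}

\begin{proof}
\textbf{Step 1. Reduction.} Almost surely, all $v_n$ take values in a fixed separable closed subspace $Y$. The stationary process $\xi_s=(v_n\circ T^s)_{n\in\N}$, $s\geq0$, takes values in the Polish space $Y^{\N}$, so its law extends to that of a stationary process indexed by $\Z$. The hypotheses and conclusions depend only on this law. Hence we may assume that $T$ is invertible.

Put $v(s,t)=v_{t-s}\circ T^s$ and $a_n=\|v_n\|$. Lemma \ref{lem:good} applies to $(a_n)$. It also applies to $\tilde a_n=a(-n,0)$, which is subadditive with respect to $T^{-1}$. The limit of $\tilde a_n/n$ is again $\alpha$, because $\|\tilde a_n/n-\alpha\|_{L^1}=\|a_n/n-\alpha\|_{L^1}$. Thus, almost everywhere, we have \eqref{eq:good} and, for a second increasing sequence $(m_k')$,
\begin{equation}\label{eq:good2}
\liminf_{n\to\infty}\frac1n\,\liminf_{k\to\infty}\big(a(-n,m_k')-a(0,m_k')\big)\geq\alpha.
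\end{equation}

\smallskip
\textbf{Step 2. Pointwise convergence.} We show that $v(0,n)/n$ and $v(-n,0)/n$ converge almost everywhere to the same limit $\bar v$. This is clear where $\alpha=0$. At a typical point with $\alpha>0$, define for large $n$
$$
x_n=\frac{v(-n,0)}{a(-n,0)},\qquad y_n=\frac{v(0,n)}{a(0,n)}.
$$
By \eqref{eq:cocycle}, we have $\|v(-m,0)+v(0,n)\|\geq a(-m,n)$. Hence \eqref{eq:good} and Lemma \ref{lem:basic}(iii) show that $(x_{m_k})$ supports $(y_n)$. In the same way, \eqref{eq:good2} shows that $(y_{m'_k})$ supports $(x_n)$. In particular, $(x_{m_k})$ and $(y_{m_k'})$ support each other, and by (T3) they have a common limit $x$. Then $x$ supports both $(x_n)$ and $(y_n)$, and (T1) gives $x_n\to x$ and $y_n\to x$. Thus $\bar v=\alpha x$.

\smallskip
\textbf{Step 3. Convergence in mean and invariance.} The functions $a_n/n$ and $\tilde a_n/n$ converge in $L^1$, so they are uniformly integrable. Hence both limits in Step 2 hold in $L^1(\Omega;X)$. Since $v(-n,0)=v(0,n)\circ T^{-n}$, it follows that $\bar v\circ T^{-n}\to\bar v$ in $L^1(\Omega;X)$. Therefore
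$$
\|\bar v\circ T-\bar v\|_{L^1}=\|\bar v\circ T^{1-n}-\bar v\circ T^{-n}\|_{L^1}\to0,
$$
and $\bar v$ is invariant.
\end{proof}

\section{Smooth norms and renormings}

In this section, we prove Theorems \ref{thm:smooth} and \ref{thm:renorm}.

\subsection{Uniformly G\^ateaux differentiable norms}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We know that (ii)$\Rightarrow$(i)$\Rightarrow$(iii). Assume (iii). By Theorem \ref{thm:kingman}, it suffices to verify (T3). Let $\bx$ and $\by$ support each other, let $f_m$ be the derivative of the norm at $x_m$, and let $f$ be a weak$^*$ cluster point of $(f_m)$. Uniform G\^ateaux differentiability gives
$$
p_{\bx}(z)=\liminf_{m\to\infty}f_m(z)\leq f(z),\quad z\in S_X.
$$
Hence $\|f\|=1$ and $f(y_n)\to1$. By \eqref{eq:smulyan}, $\by$ converges to some $y$, and by symmetry $\bx$ converges to some $x$. Lemma \ref{lem:basic}(i) gives $\|x+y\|=2$, so $x=y$ by strict convexity.
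\end{proof}

\subsection{A perturbation of the dual norm}

Adding a Hilbertian term to the dual norm is a standard way of obtaining uniform G\^ateaux differentiability \cite[Section II.6]{DGZ}. We include the argument, since we need the estimate \eqref{eq:hilbert} later.

\begin{lemma}\label{lem:perturb}
Let $(X,|\cdot|)$ be a Banach space whose dual norm $|\cdot|_*$ is Fr\'echet differentiable. Let $R:H\to X$ be a bounded operator with dense range, where $H$ is a Hilbert space, and put $S=R^*:X^*\to H$. Let $\|\cdot\|$ be the equivalent norm on $X$ whose dual norm is
$$
\|f\|_*=\big(|f|_*^2+\|Sf\|_H^2\big)^{1/2}.
$$
Then $\|\cdot\|$ has the Kingman property. Moreover, if $\|x\|=\|f\|_*=\|g\|_*=f(x)=1$, then
\begin{equation}\label{eq:hilbert}
\|S(f-g)\|_H^2\leq4\big(1-g(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $X$ is reflexive, $\|\cdot\|_*$ is a dual norm, and it is clearly Fr\'echet differentiable. The parallelogram law in $H$ and the convexity of $|\cdot|_*^2$ give
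$$
\|S(f-g)\|_H^2\leq2\|f\|_*^2+2\|g\|_*^2-\|f+g\|_*^2\leq4-(1+g(x))^2\leq4(1-g(x)).
$$
Now let $y=Rh$, and let $g$ norm $x+ty$. Then $1-g(x)\leq2|t|\|y\|$, and \eqref{eq:hilbert} yields
$$
0\leq\frac{\|x+ty\|-1-tf(y)}{|t|}\leq|(g-f)(y)|\leq\|h\|_H\sqrt{8|t|\|y\|}.
$$
The quotient is $2$-Lipschitz in $y$. By density, it tends to $0$ as $t\to0$, uniformly in $x\in S_X$, for every $y\in X$. Hence Theorem \ref{thm:smooth} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:renorm}}

We use two known facts.
\begin{enumerate}[\rm (a)]
\item On a reflexive space, the LUR norms with LUR dual norm are dense among all equivalent norms. This follows from Troyanski's theorem \cite{troyanski} by a Baire category argument \cite[Section II.4]{DGZ}.
\item Let $\A$ satisfy the defect condition, and let $a_n\geq0$ satisfy $D_a\geq0$ on $\A$. Then $a_n/n$ has a finite limit. Moreover, for all $\varepsilon>0$ and $n_0\in\N$ there is $n\geq n_0$ such that $(n,m)\in\A$ and $D_a(n,m)<\varepsilon n$ for infinitely many $m$ \cite[Corollary 2.4 and Lemma 4.3]{BGKL}.
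\end{enumerate}

\begin{proof}
Approximate the given norm by a norm $|\cdot|$ as in (a), and apply Lemma \ref{lem:perturb} with an operator $R$ of small norm. The resulting norm $\|\cdot\|$ is as close to the given one as we wish, and it has the Kingman property. Its dual norm is Fr\'echet differentiable, and it is LUR because $|\cdot|_*$ is.

Let $\A$ satisfy the defect condition, and let $(v_n)$ satisfy \eqref{eq:fekete} on $\A$. By (b), the numbers $a_n=\|v_n\|$ satisfy $a_n/n\to\alpha<\infty$, and we may assume that $\alpha>0$. Choose $C$ and $n_0$ such that $a_n\leq Cn$ for all $n$ and $a_n\geq\alpha n/2$ for $n\geq n_0$. For $n\geq n_0$, let $u_n=v_n/a_n$ and let $f_n$ norm $u_n$. Put $f_n=0$ for $n<n_0$.

\smallskip
\textbf{Step 1. Weak convergence of $(f_n)$.} If $(n,m)\in\A$, $n\geq n_0$, and $g$ norms $v_n+v_m$, then
\begin{equation}\label{eq:edge}
a_n\big(1-g(u_n)\big)+a_m\big(1-g(u_m)\big)\leq D_a(n,m).
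\end{equation}
Let $b_n=(a_n/C+1)/2$. Then $0\leq b_n\leq n$ and $D_b=(D_a/C+1)/2$. Applying \eqref{eq:hilbert} to the pairs $f_n,g$ and $f_m,g$, we obtain from \eqref{eq:edge} that
$$
\|S(f_n-f_m)\|_H\leq8\sqrt{C/\alpha}\;w_b(n,m).
$$
If $(n,m)\in\A$ and $n<n_0$, then $w_b(n,m)\geq(2n_0)^{-1/2}$, so the same estimate holds with a larger constant. Summing along paths gives $\|S(f_r-f_s)\|_H\leq C'd_b(r,s)$ for all $r,s$. By the defect condition, $(Sf_n)$ converges. Since $S$ is injective and $X^*$ is reflexive, $(f_n)$ converges weakly to some $f$ with $\|f\|_*\leq1$.

\smallskip
\textbf{Step 2. The limit has norm one.} Given $\varepsilon>0$, take $n\geq n_0$ and an infinite set of indices $m$ as in (b). For these $m$, let $g_m$ norm $v_n+v_m$. By \eqref{eq:edge}, we have $g_m(u_n)\geq1-2\varepsilon/\alpha$ and $g_m(u_m)\to1$. Hence $S(g_m-f_m)\to0$ by \eqref{eq:hilbert}, and $g_m\to f$ weakly. It follows that $f(u_n)\geq1-2\varepsilon/\alpha$. As $\varepsilon$ is arbitrary, $\|f\|_*=1$.

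\smallskip
\textbf{Step 3. Conclusion.} By weak lower semicontinuity, $\|f+f_n\|_*\to2$, so $f_n\to f$ by local uniform rotundity. Thus $f(u_n)\to1$, and \eqref{eq:smulyan} shows that $(u_n)$ converges. So does $v_n/n$. The last assertion of the theorem follows, since a space with the Kingman property is reflexive by Corollary \ref{cor:classical}.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}

We denote the unit vectors of $\ell_2$ by $e_i$ and put $Q_kx=\sum_{i\geq k}x(i)e_i$. For a seminorm $N$, we have
$$
\Lambda_N(x,y):=2N(x)^2+2N(y)^2-N(x+y)^2\geq\big(N(x)-N(y)\big)^2.
$$
Suppose that $\|\cdot\|^2$ is a sum of squares of seminorms. If $\|x+y\|\to2$ along a family of pairs of unit vectors, then $\Lambda_N(x,y)\to0$ for each of these seminorms. We use this observation without further mention.

\subsection{Norms associated with graphs}

For a graph $G$ on $\N$ without loops, define equivalent norms on $\ell_2$ by
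$$
|x|=\max\Big\{\|x\|_2,\ \sup_{\{i,j\}\in G}\big(|x(i)|+|x(j)|\big)\Big\},\qquad
\|x\|_G^2=\sum_{k=1}^\infty2^{-k}\big(|Q_kx|^2+x(k)^2\big).
$$
Then $\|e_i\|_G=1$. If $\{i,j\}\in G$, $i<j$ and $s,t>0$, direct computation gives $\|se_i+te_j\|_G^2=(s+t)^2-2^{1-i}st$, and hence
\begin{equation}\label{eq:graph}
\|se_i+te_j\|_G\geq s+t-2^{1-i}s.
\end{equation}

\begin{proposition}\label{prop:graph}
The norm $\|\cdot\|_G$ is LUR. It has the Fekete property if and only if $G$ contains no infinite clique.
\end{proposition}

\begin{proof}
Let $x,y_n$ be unit vectors with $\|x+y_n\|_G\to2$. Then $y_n(k)\to x(k)$ and $|Q_ky_n|\to|Q_kx|$ for each $k$. Hence $\limsup_n|y_n-x|\leq2|Q_kx|$ for each $k$, and the norm is LUR.

If $i_1<i_2<\cdots$ form a clique, then $(e_{i_n})$ supports itself by \eqref{eq:graph}, and (T2) fails.

Suppose that there is no infinite clique. By Corollary \ref{cor:classical}, it suffices to show that the norm is $2$-rotund. Let $x_n$ be unit vectors with $\|x_n+x_m\|_G\to2$. Then $(x_n)$ converges coordinatewise to some $x\in\ell_2$, and there are numbers $c_k$ with $|Q_kx_n|\to c_k$ and $|Q_k(x_n+x_m)|\to2c_k$. They decrease to some $c\geq0$. Put $z_n=x_n-x$. Since $(I-Q_k)z_n\to0$ for each $k$ and $Q_kx\to0$, we get $|z_n|\to c$ and $|z_n+z_m|\to2c$.

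Assume that $c>0$. A gliding hump argument provides disjointly supported vectors $w_n$ with $|w_n|=1$ and $|w_n+w_m|>7/4$ for $n\neq m$. As $\|w_n+w_m\|_2\leq\sqrt2$, there must be an edge $\{i,j\}$ with $|w_n(i)|+|w_m(j)|>7/4$. Both summands then exceed $3/4$. Since $\|w_n\|_2\leq1$, the vector $w_n$ has at most one coordinate $i_n$ of modulus greater than $3/4$. So the $i_n$ form an infinite clique, a contradiction. Thus $c=0$ and $x_n\to x$.
\end{proof}

\subsection{Comparison with the classical conditions}

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
For the complete graph $K$, the norm $\|\cdot\|_K$ is LUR and does not have the Fekete property. For the second example we use a norm of the kind studied by Smith \cite{smith}:
$$
\|x\|_0^2=\big(|x(1)|+\|Q_2x\|_2\big)^2+\sum_{k\geq2}2^{-k}x(k)^2.
$$
We have $\|e_1\|_0=1$, $\|e_n\|_0\to1$ and $\|e_1+te_n\|_0\geq1+t$ for $t>0$ and $n\geq2$. So $e_1$ supports $(e_n/\|e_n\|_0)$, and (T1) fails.

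The norm is strictly convex. Indeed, if $x,y$ are unit vectors with $\|x+y\|_0=2$, then $Q_2x=Q_2y$ and $|x(1)+y(1)|=2|x(1)|=2|y(1)|$. Now let $x_n$ be unit vectors with $\|x_n+x_m\|_0\to2$. Then
$$
\|Q_2x_n\|_2+\|Q_2x_m\|_2-\|Q_2(x_n+x_m)\|_2\to0.
$$
By the parallelogram law, $(x_n)$ converges along every subsequence for which $x_n(1)$ and $\|Q_2x_n\|_2$ converge. Thus it is relatively compact. Any two cluster points satisfy $\|x+y\|_0=2$, so they coincide. Hence the norm is $2$-rotund.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
Both $\|\cdot\|_K$ and $\|\cdot\|_0$ satisfy \eqref{eq:smulyan}. Apply Lemma \ref{lem:perturb} to each of them, with $H=\ell_2$ and $Re_k=e_k/k$. This gives norms $N_K$ and $N_0$ with the Kingman property.

For $i<j$, the functional $e_i^*+e_j^*$ has norm at most $(1-2^{-i})^{-1/2}$ with respect to $\|\cdot\|_K$, and its image under $S$ tends to $0$ as $i\to\infty$. Hence $N_K(e_i+e_j)\to2$, while $N_K(e_i)\leq1$. So $N_K$ is not $2$-rotund.

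By the Cauchy--Schwarz inequality, $N_0(y+Rh)^2\leq\|y\|_0^2+\|h\|_2^2$. Let $x_n=(e_1+e_n)/2$. Taking $h=e_1/2$ gives $N_0(e_1)\leq1/\sqrt2$ and $N_0(x_n)\leq1/\sqrt2+o(1)$. The functional $e_1^*+e_n^*$ has norm at most $\sqrt2+o(1)$ with respect to $N_0$, and it takes the value $2$ at $e_1+x_n$. Hence $N_0(e_1+x_n)\to\sqrt2$, although $x_n\not\to e_1$. So $N_0$ is not LUR.
\end{proof}

\subsection{The Fekete property does not imply the Kingman property}

\begin{proof}[Proof of Theorem \ref{thm:examples}(iii)]
\textbf{Step 1. The graph.} Let $V$ be the set of pairs $(n,r)$ with $n\in\N$ and $r\in\Z/q(n)\Z$. Two distinct vertices $(n,r)$ and $(m,s)$ with $n\leq m$ are joined if $q(n)\nmid m$ and
\begin{equation}\label{eq:alternatives}
s\equiv r+n\quad\text{or}\quad r\equiv s+m\pmod{q(n)}.
\end{equation}
Choose an injection $\iota:V\to\N$ with $\iota(n,r)\geq n+3$, and let $G$ consist of the images of these edges.

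Suppose that $G$ has an infinite clique. By Ramsey's theorem, it contains vertices $(n_i,r_i)$, $i=1,2,3$, with $n_1<n_2<n_3$, such that the same alternative in \eqref{eq:alternatives} holds for all three pairs. Working modulo $q(n_1)$, which divides $q(n_2)$, we get
$$
r_2\equiv r_1+n_1\equiv r_3\equiv r_2+n_2\quad\text{or}\quad r_2+n_2\equiv r_1\equiv r_3+n_3\equiv r_2.
$$
In both cases $q(n_1)\mid n_2$, which is impossible. By Proposition \ref{prop:graph}, $\|\cdot\|_G$ has the Fekete property.

\smallskip
\textbf{Step 2. The cocycle.} Let $\Omega$ be the group of $2$-adic integers with Haar measure, and let $T\omega=\omega+1$. With $(a_n)$ as in Lemma \ref{lem:saw}, define
$$
v_n(\omega)=a_n\,e_{\iota(n,\ \omega\bmod q(n))}.
$$
Fix $n,m$ and $\omega$. If $q(n)\mid m$ or $q(m)\mid n$, then \eqref{eq:cocycle} follows from \eqref{eq:free}. Otherwise, the vertices $(n,\omega)$ and $(m,\omega+n)$ are distinct and joined in $G$. Since $2^{1-\iota(k,r)}a_k\leq3k\,2^{-k-2}\leq1$ for every $(k,r)\in V$, estimate \eqref{eq:graph} gives
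$$
\|v_n(\omega)+v_m(T^n\omega)\|_G\geq a_n+a_m-1\geq a_{n+m}=\|v_{n+m}(\omega)\|_G.
$$
Thus $(v_n)$ is an admissible cocycle. For every $\omega$, the sequence $v_n(\omega)/n$ tends weakly to $0$ while its norm tends to $1$, so it diverges.
\end{proof}

\subsection{The defect condition in uniformly convex spaces}

The square root in the defect condition reflects the quadratic curvature of Euclidean spheres. We construct a strictly convex sphere that is flatter than quadratic along a whole arc, and we move slowly back and forth on this arc. A slow rotation was used in the Euclidean plane in \cite[Section 3]{KS}.

\begin{lemma}\label{lem:plane}
Let $\kappa=\log_310>2$. There are a uniformly convex norm on $\R^2$, a continuous injection $\gamma$ of $[0,1]$ into its unit sphere, and functionals $F_s$ norming $\gamma(s)$ such that
$$
1-F_s(\gamma(t))\leq\tfrac12|s-t|^\kappa,\quad s,t\in[0,1].
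$$
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be the probability measures on $[0,1]$ that divide the mass of each triadic interval among its three children in the proportions $(\frac14,\frac12,\frac14)$ and $(\frac25,\frac15,\frac25)$, respectively. They have full support and no atoms, and $\mu(I)\nu(I)=10^{-n}$ for every triadic interval $I$ of length $3^{-n}$. By induction on $n$, adjacent triadic intervals of equal length have masses within a factor $2$ of each other, for either measure. An interval $I$ with $3^{-n-1}<|I|\leq3^{-n}$ is covered by at most two adjacent triadic intervals of length $3^{-n}$. Hence
$$
\mu(I)\nu(I)\leq9\cdot10^{-n}\leq90|I|^\kappa.
$$

Put $\xi_t=\mu([0,t])$. Define an even, strictly convex $C^1$ function $\Phi$ on $[-1,1]$ by $\Phi(0)=0$ and $\Phi'(\xi_t)=\nu([0,t])$, and let $h=\Phi(1)$. The set
$$
B=\{(x,y):|x|\leq1,\ |y|\leq h-\Phi(x)\}
$$
is the unit ball of a strictly convex norm, which is uniformly convex by compactness. Let $\gamma(t)=(\xi_t,h-\Phi(\xi_t))$. The functional $L_s(x,y)=y+\Phi'(\xi_s)x$ attains its maximum over $B$ at $\gamma(s)$, and this maximum is at least $L_s(0,h)=h$. If $I$ is the interval between $s$ and $t$, then
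$$
L_s(\gamma(s))-L_s(\gamma(t))=\Phi(\xi_t)-\Phi(\xi_s)-\Phi'(\xi_s)(\xi_t-\xi_s)\leq\mu(I)\nu(I).
$$
Thus $F_s=L_s/L_s(\gamma(s))$ satisfies $1-F_s(\gamma(t))\leq90h^{-1}|s-t|^\kappa$. Replacing $\gamma(t)$ and $F_s$ by $\gamma(\lambda t)$ and $F_{\lambda s}$ for a small $\lambda>0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(iv)]
Let $k(n)=\lfloor\log_2n\rfloor$ and $\tau_k=\operatorname{dist}(\sqrt k,\Z)$, and define
$$
\A=\big\{(n,m)\in\Delta:|\tau_{k(n)}-\tau_{k(m)}|\leq(k(n)+1)^{-1/2}\big\}.
$$

\smallskip
\textbf{Step 1. Failure of the $\A$-Fekete property.} We use the norm from Lemma \ref{lem:plane}. Put $c_0=1$ and $c_{k+1}=c_k\big(1-\frac12(k+1)^{-\kappa/2}\big)$. Since $\kappa>2$, the numbers $c_k$ decrease to some $c>0$. Let $v_n=nc_{k(n)}\gamma(\tau_{k(n)})$. For $(n,m)\in\A$, applying $F_{\tau_{k(m)}}$ gives
$$
\|v_n+v_m\|\geq nc_{k(n)+1}+mc_{k(m)}\geq(n+m)c_{k(n+m)}=\|v_{n+m}\|.
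$$
However, $v_n/n$ has the distinct accumulation points $c\gamma(0)$ and $c\gamma(1/2)$.

\smallskip
\textbf{Step 2. Cheap paths between powers of two.} Let $0\leq b_n\leq n$ and $D_b\geq0$ on $\A$. Since $\sqrt{k+1}-\sqrt k\leq(k+1)^{-1/2}$, the set $\A$ contains all pairs with $n\leq m\leq2n$. By the theorem of de Bruijn and Erd\H os \cite[Theorem 22]{dBE}, subadditivity on these pairs implies that $b_n/n\to\beta=\inf_nb_n/n$.

The numbers $\beta_k=2^{-k}b_{2^k}$ are nonincreasing. For $N=2^k$ we have $b_{8N}\leq b_{3N}+b_{5N}\leq2b_{3N}+b_{2N}$, and therefore
$$
w_b(N,2N)^2=\frac{b_N+b_{2N}-b_{3N}}{N}\leq\beta_k+3\beta_{k+1}-4\beta_{k+3}\leq4(\beta_k-\beta_{k+3}).
$$
So the numbers $w_b(2^k,2^{k+1})$ are square summable. Let $W_j$ be their sum over $j^2\leq k<(j+1)^2$. By the Cauchy--Schwarz inequality, $\sum_jW_j^2/(2j+1)<\infty$. Hence $\liminf_jW_j=0$.

\smallskip
\textbf{Step 3. The defect condition.} Fix $r\in\N$. In what follows, $o(1)$ refers to $j\to\infty$. For large $j$ there is $k$ with $j^2\leq k<(j+1)^2$ and $|\tau_k-\tau_{k(r)}|\leq(k(r)+1)^{-1/2}$. Then $(r,m)\in\A$ whenever $2^k\leq m<2^{k+1}$. Let $I=\lfloor2^k/r\rfloor$. The average of $D_b(r,m)$ over $m=2^k+ir$, $0\leq i<I$, equals
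$$
b_r-\frac{b_{2^k+Ir}-b_{2^k}}{I}=b_r-\beta r+o(1).
$$
Hence one of these $m$ satisfies $w_b(r,m)\leq(b_r/r-\beta)^{1/2}+o(1)$. Moreover, $w_b(2^k,m)=o(1)$ because $b_n/n\to\beta$, and $d_b(2^{j^2},2^k)\leq W_j$. We conclude that
$$
d_b(r,2^{j^2})\leq(b_r/r-\beta)^{1/2}+W_j+o(1).
$$
Apply this to $r$ and to $s$, and let $j\to\infty$ along a sequence with $W_j\to0$. This gives
$$
d_b(r,s)\leq(b_r/r-\beta)^{1/2}+(b_s/s-\beta)^{1/2},
$$
which tends to $0$ as $r,s\to\infty$. Thus $\A$ satisfies the defect condition.
\end{proof}

\section{AI disclosure}

The results and the text of this paper were produced by the language model Claude.

\end{document}
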